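\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\se}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sJ}{\mathsf J}

\begin{document}
\title[Optimal smallness for the BBE equation]{The optimal smallness condition for the diffusively scaled Boltzmann-Bose-Einstein equation}
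\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hard sphere Boltzmann-Bose-Einstein (BBE) equation on $\R^3_x$, under the diffusive scaling and close to the Bose-Einstein distribution $\mathcal M_{\lambda,T}$. For all $\lambda,T>0$ and every Knudsen number $0<\epsilon\le1$ we determine, up to universal constants, the largest ball of $H^2_xL^2$ on which the fluctuation exists globally and stays bounded by a fixed multiple of its initial size. With $\kappa=1-e^{-\lambda}$, the squared radius of this ball is
$\min\{e^{\lambda}T^{-3/2},\ \epsilon^{-2}e^{-\lambda}(\kappa T)^{3/2}+\epsilon^{-1}\kappa^2\}$.
This replaces the sufficient condition of He, Jiang and Zhou by one that is optimal in the whole range of the three parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent{\sl AMS Subject Classification (2020):} 35Q20, 82C40.

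\section{Introduction}

The kinetic description of a dilute Bose gas goes back to Nordheim \cite{Nor} and to Uehling and Uhlenbeck \cite{UU}. Collisions into occupied states are enhanced, so the collision operator is cubic and its equilibria become singular at the critical temperature. We ask how large a perturbation of a regular equilibrium can be before the perturbative estimate breaks down.

\subsection{The Boltzmann-Bose-Einstein equation}
For hard spheres, with $x,v\in\R^3$ and Knudsen number $\epsilon$, the diffusively scaled equation is
\begin{gather}\label{bbe}
\partial_tF+\epsilon^{-1}v\cdot\nabla_xF=\epsilon^{-2}Q(F),\\ \notag
Q(F)=\int_{\mathbb S^2\times\R^3}|v-v_*|\big\{F'F'_*(1+F)(1+F_*)-FF_*(1+F')(1+F'_*)\big\}\dd\omega\dd v_*,
\end{gather}
where $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\omega$. For $\lambda,T>0$ put
\[
\mathcal M_{\lambda,T}=\big(e^{|v|^2/(2T)+\lambda}-1\big)^{-1},\qquad
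\mathcal N_{\lambda,T}=\sqrt{\mathcal M_{\lambda,T}(1+\mathcal M_{\lambda,T})},\qquad \kappa=1-e^{-\lambda}.
\]
The function $\mathcal M_{\lambda,T}$ is an equilibrium, and the critical temperature corresponds to $\lambda=0$. We write $F=\mathcal M_{\lambda,T}+\epsilon\mathcal N_{\lambda,T}f$ and $f|_{t=0}=f_0$.

\subsection{Earlier work on well-posedness and fluid limits}
Homogeneous isotropic solutions can condense in finite time \cite{EV,Lu}. At very high temperature, Li and Lu \cite{LiLu} constructed global homogeneous solutions without isotropy. The inhomogeneous problem near a fixed equilibrium and near vacuum was treated by Ouyang and Wu \cite{OW}. For the isotropic homogeneous wave kinetic equation, which models the low velocities of a nearly critical gas, Escobedo and Menegaki \cite{EM} proved a spectral gap and the stability of nonsingular Rayleigh-Jeans spectra.

The starting point of this paper is the theorem of He, Jiang and Zhou \cite[Theorem 1.1]{HJZ}. It gives a global solution of \eqref{bbe}, with $\sup_t\|f\|^2_{H^2_xL^2}\le12\|f_0\|^2_{H^2_xL^2}$, provided that
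\begin{equation}\label{old}
\|f_0\|^2_{H^2_xL^2}\le\delta_*\,e^{-2\lambda}\kappa^{33/2}\min\{T^{3/2},T^{-3/2}\}.
\end{equation}
From it they derived the incompressible Navier-Stokes-Fourier system. The same limit is known for fermions \cite{JXZ,JWZ} and, for rough data, for classical gases \cite{CGT}. Chen, Shen and Zhang \cite{CSZ} recently showed that classical hard spheres are stable near a Maxwellian in $H^s_xL^2$ for $s>1$ and unstable for $s<1$. In these last four works the equilibrium is fixed.

\subsection{Main results}
By a solution we mean a function $f$ that is continuous in time with values in $H^2_xL^2$, satisfies $\la v\ra^{1/2}f\in L^2_{\rm loc}(H^2_xL^2)$, and solves \eqref{bbe} in distributions. Let $\mathbb P$ be the orthogonal projection onto $\mathcal N_{\lambda,T}\operatorname{span}\{1,v,|v|^2\}$, and define
\begin{equation}\label{Cstar}
C_*(\lambda,T,\epsilon)=\min\Big\{\frac{e^\lambda}{T^{3/2}},\ \frac{e^{-\lambda}(\kappa T)^{3/2}}{\epsilon^2}+\frac{\kappa^2}{\epsilon}\Big\}.
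\end{equation}

\begin{thm}\label{main}
There are universal constants $\delta_*,C_0>0$ with the following property. Let $\lambda,T>0$, $0<\epsilon\le1$ and
$\|f_0\|^2_{H^2_xL^2}\le\delta_*C_*(\lambda,T,\epsilon)$.
Then there is a unique global solution, and
\begin{equation}\label{stab}
\sup_{t\ge0}\|f(t)\|_{H^2_xL^2}\le C_0\|f_0\|_{H^2_xL^2}.
\end{equation}
If $F(0)\ge0$, then $F(t)\ge0$ for all $t$. If $f_0\in H^N_xL^2$ for an integer $N\ge2$, then
\begin{equation}\label{high}
\sup_{t\ge0}\|f\|^2_{H^N_xL^2}+\int_0^\infty\!\Big(\|\nabla_x\mathbb Pf\|^2_{H^{N-1}_xL^2}+\frac1{\epsilon^2}\|\la v\ra^{1/2}(f-\mathbb Pf)\|^2_{H^N_xL^2}\Big)\dd t\le C_{\lambda,T,N}\|f_0\|^2_{H^N_xL^2}.
\end{equation}
\end{thm}

\begin{thm}\label{opt}
For every $C_1\ge1$ there is $\Delta>0$, depending only on $C_1$, with the following property. For all $\lambda,T>0$ and $0<\epsilon\le1$ there is $f_0\ge0$ with
$\|f_0\|^2_{H^2_xL^2}\le\Delta\,C_*(\lambda,T,\epsilon)$
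for which no global solution satisfies $\sup_t\|f(t)\|_{H^2_xL^2}\le C_1\|f_0\|_{H^2_xL^2}$.
\end{thm}

\begin{rmk}
The optimal condition that is uniform in $\epsilon$ is given by
\[
C_*(\lambda,T,1)=\min\{e^\lambda T^{-3/2},\ e^{-\lambda}(\kappa T)^{3/2}+\kappa^2\}.
\]
The constant in \eqref{old} vanishes in each of the four limits $\lambda\to0,\infty$ and $T\to0,\infty$. The optimal one vanishes only as $\lambda\to0$ or $T\to\infty$. It tends to $\kappa^2$ as $T\to0$ and to $1$ as $\lambda\to\infty$. Estimate \eqref{high} supplies, on the larger ball, the uniform bounds on which the fluid limit in \cite[Section 5]{HJZ} is based.
\end{rmk}

\begin{rmk}
Theorem \ref{opt} shows that \eqref{Cstar} is optimal for the estimate \eqref{stab}, however large a constant one allows there. It does not assert that larger solutions blow up.
\end{rmk}

\subsection{Novelties and sources of the method}
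The three terms of \eqref{Cstar} correspond to three regimes, distinguished by the mean free path $\ell=\epsilon e^\lambda T^{-3/2}$.

\emph{Rarefied regime, $\ell\ge\kappa^{-1/2}$.} The perturbation may be much larger than the equilibrium, and it is controlled by dispersion. We bound both nonlinear terms by one interaction functional. For the cubic term this needs a cancellation between gain and loss, which we obtain from an estimate of Lafforgue \cite{Laf}. That free transport compensates the factor $|v-v_*|$ is a classical idea \cite{IS,Bony}. See \cite{CDP,Nie} for bilinear estimates built on transport, and \cite{CSZ} for their combination with dissipation.

\emph{Intermediate regime, $\kappa^{3/4}\le\ell\le\kappa^{-1/2}$.} Here the chemical potential may vary by a fixed fraction of itself, while the heat mode is dissipated only with strength $\kappa^{1/2}$. We expand around the local equilibrium, as in \cite{LYY}, with a velocity cutoff that depends on the spatial frequency. The coercivity that we need comes from applying the comparison of \cite{HJZ} with the classical Dirichlet form at all dyadic velocity scales.

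\emph{Fluid regime, $\ell\le\kappa^{3/4}$.} The condition says that the Reynolds number is small. The Prandtl number is of order $\kappa^{-1/2}$, so convection of heat is not a perturbation of its diffusion. We remove the acoustic interactions by integrating by parts in time, in the spirit of \cite{MS}, and we treat the solenoidal velocity by maximal regularity in $L^1_t$, as in \cite{Dan}.

The counterexamples use the shear flow of DiPerna and Majda \cite{DM}, and test particles concentrated in velocity that are absorbed by a background. The second mechanism is due to Chen and Holmer \cite{CH} for the classical equation; see also \cite{CGSZ,CSZ}.

\subsection{Notations}
\noindent$\bullet$ The constants in $\ls$ and $\sim$ are universal.

\noindent$\bullet$ $\la\cdot,\cdot\ra$ and $|\cdot|_0$ are the inner product and the norm of $L^2_v$, and $|g|_\pm=|\la v\ra^{\pm1/2}g|_0$.

\noindent$\bullet$ With $\sJ\phi=(\phi,\sqrt2\nabla\phi,\nabla^2\phi)$ we use the norm $\|\sJ\phi\|_{L^2}=\|(1-\Delta)\phi\|_{L^2}$ on $H^2=H^2_x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H^2$ or $H^2_xL^2$, and $\|g\|_\pm=\|\la v\ra^{\pm1/2}g\|$.

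\noindent$\bullet$ $X=\{\phi\in L^6:\nabla\phi\in H^1\}$, with $\|\phi\|_X=\|\nabla\phi\|_{H^1}$. It is an algebra, and its elements are multipliers of $H^1$ and $H^2$. The norms $\|g\|_X$, $\|g\|_{X,+}$, $\|g\|_{H^N,\pm}$ of functions of $(x,v)$ are defined as above.

\noindent$\bullet$ $k$ is the Fourier variable of $x$. Functions of $k$ act as Fourier multipliers. By Plancherel's theorem,
\begin{equation}\label{diff}
\|\min\{1,\rho|k|\}\phi\|^2\sim\rho^{-3}\int_{|y|\le\rho}\|\phi(\cdot+y)-\phi\|^2\dd y ,
\end{equation}
and for $\rho=1$ both sides are comparable to $\|\phi\|_X^2$.

\subsection{Organization of the paper}
Section \ref{s2} reduces the problem to two parameters. Section \ref{s3} contains the estimates in the velocity variable. Theorems \ref{main} and \ref{opt} are proved in Sections \ref{s4} and \ref{s5}.

\section{The scaled equation}\label{s2}

Set
\[
z=e^{-\lambda},\quad \sigma=\kappa^{1/4},\quad \mu=e^{-|v|^2/2},\quad d=1-z\mu,\quad M=z\mu/d,\quad n=\mu^{1/2}/d .
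\]
Then $\sigma^4\le d\sim\min\{1,\sigma^4+|v|^2\}$, and $M,n$ decrease with $|v|$. Define $g$ by
$F(\epsilon t/\sqrt T,x,\sqrt Tv)=M+zng(t,x,v)$, and write $Q(M+zng)=z^2n(-Lg+\Gamma(g))$. Here $L$ is linear and $\Gamma(g)=\Gamma_2(g,g)+\Gamma_3(g,g,g)$, with symmetric multilinear $\Gamma_2,\Gamma_3$. Equation \eqref{bbe} becomes
\begin{equation}\label{eq}
D_tg+\ell^{-1}Lg=\ell^{-1}\Gamma(g),\qquad D_t=\partial_t+v\cdot\nabla_x,\quad \ell=\epsilon z^{-1}T^{-3/2}.
\end{equation}
Moreover
\begin{equation}\label{dict}
\|g\|^2=\epsilon\ell\|f\|^2,\qquad \epsilon\ell\,C_*(\lambda,T,\epsilon)=\min\{\ell^2,\Theta\},\qquad \Theta:=\sigma^6+\sigma^8\ell .
\end{equation}

The velocities $(v_1,v_2,v_3,v_4)=(v,v',v_*,v'_*)$ are consecutive vertices of a rectangle. A subscript $i$ denotes evaluation at $v_i$. With $\xi=v_2-v_1$ and $\xi'=v_4-v_1$,
\[
\mathrm d\pi:=|v_1-v_3|\dd\omega\dd v_3=4\,\boldsymbol\delta(\xi\cdot\xi')\dd\xi\dd\xi' ,
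\]
where $\boldsymbol\delta$ is the Dirac mass. The measure $\mathrm d\Omega=\mathrm d\pi\dd v_1$ is invariant under all relabellings that preserve adjacency. Put $W=n_1n_2n_3n_4$, $\mathrm S\varphi=\varphi_1-\varphi_2+\varphi_3-\varphi_4$, $y=z\mu$ and $\tilde g=\mu^{-1/2}g$. Since $y_1y_3=y_2y_4$,
\begin{equation}\label{dsum}
d_1+d_3\sim1-y_1y_3\sim d_2+d_4 .
\end{equation}
Expanding $Q$ gives
\begin{align}
\la Lg,\phi\ra&=\tfrac14\int W\,\mathrm S(g/n)\,\mathrm S(\phi/n)\dd\Omega,\notag\\
\la\Gamma_2(g,g),\phi\ra&=\int W\Big\{(1-y_1y_3)(\tilde g_2\tilde g_4-\tilde g_1\tilde g_3)+\sum_{i=1,3}\sum_{j=2,4}(y_i-y_j)\tilde g_i\tilde g_j\Big\}\frac{\phi_1}{n_1}\dd\Omega,\label{G2}\\
\Gamma_3(g,g,g)&=z\int\frac{\mu_3d_1}{d_2d_3d_4}\,g_2g_3g_4\dd\pi+z\,g\,\mathsf b(ng,ng),\label{G3}
\end{align}
where $\mathsf b$ is the symmetric bilinear map with $\mathsf b(\phi,\phi)=\int(\phi_2\phi_4-\phi_2\phi_3-\phi_3\phi_4)\dd\pi$. With $G=\mu^{1/2}+g$ we also have
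\begin{equation}\label{gainloss}
\begin{gathered}
-Lg+\Gamma(g)=\mathcal G(g)-G\,\nu[g],\\
\mathcal G(g)=\frac1n\int(nG)_2(nG)_4\big(1+z(nG)_3\big)\dd\pi,\qquad \nu[g]=\int(nG)_3\dd\pi-z\,\mathsf b(nG,nG).
\end{gathered}
\end{equation}
The collision frequency is $\nu=\nu[0]=n^{-2}\int W\dd\pi$.

Let $P$ be the orthogonal projection onto $\ker L=n\operatorname{span}\{1,v,|v|^2\}$, and $P^\perp=1-P$. Then $P\Gamma_2=P\Gamma_3=0$. The moments $m_j=\int|v|^jn^2$ satisfy $m_0\sim\sigma^{-2}$ and $m_2\sim m_4\sim1$. An orthogonal basis of $\ker L$ is formed by the components of $vn$, by $|v|^2n$, and by the unit vector
\[
\se=c_\kappa(1-m_2|v|^2/m_4)n,\qquad c_\kappa\sim\sigma,\qquad |\se|\ls\bar\se:=\sigma\mu^{1/4}/d .
\]
In particular $|Pg|_+\ls|g|_-$. We write
\[
Pg=h_g\se+V_g,\qquad V_g=\big(3u_g\cdot v/m_2+3p_g|v|^2/m_4\big)n,
\]
where $u_g=\la g,vn\ra$ and $p_g=\frac13\la g,|v|^2n\ra$, and we identify $V_g$ with $(u_g,p_g)$. The entries of
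\[
\mathsf A=(|v|^2-m_4/m_2)vn,\qquad \mathsf B=(v\otimes v-\tfrac13|v|^2\mathrm{Id})n
\]
are orthogonal to $\ker L$, and $v\se=-c_\kappa m_2m_4^{-1}\mathsf A$.

\section{Analysis of the linear and nonlinear collision operators}\label{s3}

\subsection{Preliminary integrals}
Define
\[
\cK(w)=\min\{\sigma^{-8}|w|,\ \sigma^{-6}\la w\ra\},\qquad I(g,g')=\iint\cK(v-v_*)|g(v)|^2|g'(v_*)|^2\dd v\dd v_* .
\]
From now on a prime is only a label or a derivative.

A ball of radius $r$ cuts from a sphere of diameter $D$ a cap of relative area $\ls\min\{1,r^2/D^2\}\le r/D$. Hence, for any ball $\mathbb B$ of radius $r$,
\begin{equation}\label{cap}
|v_1-v_3|\int\one_{\mathbb B}(v_2)\dd\omega\ls r .
\end{equation}
Summing over the balls $|v|\le2^j\sigma^2$ and using $1/d=1+z\mu/d\le\sigma^{-4}$, we get
\begin{equation}\label{sph}
|v_1-v_3|\int\frac{\mu_2}{d_2}\dd\omega\ls\sigma^{-2},\qquad \sigma^{-4}|v_1-v_3|\int\frac{\mathrm d\omega}{d_2}\ls\cK(v_1-v_3).
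\end{equation}

Next fix $v_1,v_2$. Write $\hat\xi=\xi/|\xi|$, $v_1=s\hat\xi+v_\perp$ and $v_2=s'\hat\xi+v_\perp$ with $v_\perp\perp\xi$. Let $\underline d\le\bar d$ be the two numbers $d(s\hat\xi)$, $d(s'\hat\xi)$. For $\xi'\perp\xi$ we have $d(s\hat\xi+\xi')\sim\min\{1,d(s\hat\xi)+|\xi'|^2\}$. Therefore
\begin{equation}\label{plane}
\int_{\xi^\perp}n_3n_4\dd\xi'\ls e^{-(s^2+s'^2)/4}\,\frac{1+\log(\bar d/\underline d)}{\bar d}\ls e^{-(s^2+s'^2)/4}\,\underline d^{-1/4}\bar d^{-3/4}.
\end{equation}

\begin{lem}\label{nu}
We have $\nu(v)\ls\la v\ra$.
\end{lem}
\begin{proof}
Use \eqref{plane}, polar coordinates for $\xi$, and $|\xi|=|s-s'|\ls\la s\ra\la s'\ra\bar d^{1/2}$. This gives
\[
\nu(v_1)\ls\la v_1\ra d_1\int_{\mathbb S^2}\int_\R\frac{\la s'\ra e^{-s'^2/2}\dd s'\dd\hat\xi}{d(s\hat\xi)^{1/4}d(s'\hat\xi)^{1/4}d_2}
\ls\la v_1\ra d_1\int_{\mathbb S^2}\frac{\mathrm d\hat\xi}{d(s\hat\xi)^{1/4}d(v_\perp)^{3/4}} .
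\]
If $\vartheta$ is the angle between $v_1$ and $\xi$, then $d(s\hat\xi)\gtrsim d_1\cos^2\vartheta$ and $d(v_\perp)\gtrsim d_1\sin^2\vartheta$. The function $|\cos\vartheta|^{-1/2}|\sin\vartheta|^{-3/2}$ is integrable on $\mathbb S^2$.
\end{proof}

\subsection{Coercivity}
We use the classical coercivity estimate for hard spheres \cite{Mou}: for $\varphi\in L^2(\la v\ra\mu\dd v)$,
\begin{equation}\label{class}
\inf_{\psi\in\operatorname{span}\{1,v,|v|^2\}}\int\la v\ra\mu\,(\varphi-\psi)^2\dd v\ls\int\mu_1\mu_3(\mathrm S\varphi)^2\dd\Omega .
\end{equation}

\begin{prop}\label{gap}
We have $\la Lg,g\ra\sim|P^\perp g|_+^2$ and $|Lg|_-\ls|P^\perp g|_+$.
\end{prop}
\begin{proof}
The upper bounds follow from Lemma \ref{nu}. For the lower bound let $\varphi=g/n$, $E=|v_1|^2+|v_3|^2$, and $\rho_j=2^{-j}$ for $0\le j\le J$, where $\rho_J\sim\sigma^2$. Rescaling \eqref{class} yields $\psi_j=a_j+b_j\cdot v+c_j|v|^2$ with
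\[
\eta_j^2:=\rho_j^{-4}\int\la v/\rho_j\ra\mu(v/\rho_j)(\varphi-\psi_j)^2\dd v\ls\rho_j^{-8}\int e^{-E/(2\rho_j^2)}(\mathrm S\varphi)^2\dd\Omega .
\]
Since $\sum_j\rho_j^{-8}e^{-E/(2\rho_j^2)}\ls e^{-E/2}\min\{1,\sigma^4+E\}^{-4}\ls W$, we have $\sum\eta_j^2\ls\la Lg,g\ra$. Comparing $\psi_j$ and $\psi_{j+1}$ on $|v|\le\rho_{j+1}$ gives
\[
\rho_j^{-1/2}|a_{j+1}-a_j|+\rho_j^{1/2}|b_{j+1}-b_j|+\rho_j^{3/2}|c_{j+1}-c_j|\ls\eta_j+\eta_{j+1}.
\]
Sum the first differences starting from $J$, and the other two starting from $0$. Young's convolution inequality gives
\[
\sum_j\big(\rho_j^{-1}|a_j-a_J|^2+\rho_j|b_j-b_0|^2+\rho_j^3|c_j-c_0|^2\big)\ls\sum_j\eta_j^2 .
\]
Divide $\R^3$ into the shells $\rho_{j+1}<|v|\le\rho_j$, omitting the upper restriction for $j=0$ and the lower one for $j=J$. On the $j$-th shell, $\la v\ra n^2\ls\rho_j^{-4}\la v/\rho_j\ra\mu(v/\rho_j)$. With $\psi=a_J+b_0\cdot v+c_0|v|^2$ we conclude that $|P^\perp g|_+^2\ls|g-n\psi|_+^2\ls\sum\eta_j^2$.
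\end{proof}

\subsection{The nonlinear operators}
\begin{prop}\label{nl}
The following estimates hold, where the sum runs over the permutations of $g,g',g''$:
\begin{gather}
|\Gamma_2(g,g')|_-^2\ls I(g,g')\ls\sigma^{-6}\big(|g|_+^2|g'|_0^2+|g|_0^2|g'|_+^2\big),\label{n2}\\
|\Gamma_3(g,g',g'')|_-\ls\sigma^{-6}|g|_0|g'|_0|g''|_0,\label{n3}\\
\int|\Gamma_3(g,g',g'')|\,|\phi|\dd v\ls\sum I(g,g')^{1/2}I(g'',\phi)^{1/2}.\label{n4}
\end{gather}
They remain true, with norms in place of absolute values, for functions of $v$ with values in Hilbert spaces of functions of $x$ between which the pointwise product is bounded.
\end{prop}
\begin{proof}
\emph{Step 1: the quadratic term.} By Cauchy-Schwarz and Lemma \ref{nu}, it suffices to bound each term in the braces of \eqref{G2} in $L^2(W\mathrm d\Omega)$. For opposite vertices, \eqref{dsum} gives
\[
\frac{W(1-y_1y_3)^2}{\mu_1\mu_3}\ls\Big(\frac1{d_1}+\frac1{d_3}\Big)\Big(\frac1{d_2}+\frac1{d_4}\Big),
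\]
and \eqref{sph} applies. For adjacent vertices, \eqref{plane} gives
\[
\frac4{|\xi|}\int_{\xi^\perp}\frac{W(y_1-y_2)^2}{\mu_1\mu_2}\dd\xi'\ls\frac{(e^{-s^2/2}-e^{-s'^2/2})^2}{|\xi|\,\underline d^{5/4}\bar d^{7/4}}\ls\cK(\xi),
\]
because $|e^{-s^2/2}-e^{-s'^2/2}|\ls\min\{\bar d,|\xi|\bar d^{1/2}\}$. This proves \eqref{n2}.

\emph{Step 2: the first term of \eqref{G3}.} By \eqref{dsum} and symmetry, we may replace its weight by $\mu_3/(d_2d_3)$. Apply Cauchy-Schwarz with this weight, grouping the vertices $1,3$ and the vertices $2,4$. By \eqref{sph}, the kernel of the first pair is $\ls\mu_3\cK(v_1-v_3)\ls\sigma^{-6}\la v_1\ra$, and that of the second pair is $\ls\min\{\sigma^{-6},\cK(v_2-v_4)\}$. Both \eqref{n3} and \eqref{n4} follow for this term.

\emph{Step 3: the form $\mathsf b$.} Fix $v$ and let $\phi^{r}=\phi(v+r\,\cdot)\in L^2(\mathbb S^2)$. Let $\mathsf T_s\psi(\omega)$ be the mean of $\psi$ over the circle $\omega'\cdot\omega=s$. Use polar coordinates for $v_2-v$ and $v_4-v$ in the term $\phi_2\phi_4$, and for $v_2-v$ and $v_3-v$ in the term $\phi_2\phi_3$. The result is
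\[
\mathsf b(\phi,\phi)(v)=16\pi\iint_{r<r'}rr'\int_{\mathbb S^2}\phi^{r}\,(\mathsf T_0-\mathsf T_{r/r'})\phi^{r'}\dd\omega\dd r\dd r' .
\]
The operators $\mathsf T_s$ are contractions of $L^2(\mathbb S^2)$ whose eigenvalues are the Legendre polynomials at $s$. They satisfy $\|\mathsf T_0-\mathsf T_s\|\ls|s|^{1/2}$ \cite[Section 2]{Laf}. With $\mathsf f_g(r)=r\|(ng)^{r}\|_{L^2(\mathbb S^2)}$ we obtain
\begin{gather}
|\mathsf b(ng,ng')|\ls\iint\min\Big\{\frac r{r'},\frac{r'}r\Big\}^{1/2}\mathsf f_g(r)\mathsf f_{g'}(r')\dd r\dd r',\label{bfine}\\
\int|ng|_i\,|ng'|_j\dd\pi\ls\int\mathsf f_g\int\mathsf f_{g'}\ls\sigma^{-6}|g|_0|g'|_0\qquad(2\le i<j\le4).\label{bcrude}
\end{gather}
The last inequality uses $\int\mathsf f_g\ls\sigma^{-3}|g|_0$. This follows from Cauchy-Schwarz, since $|v+r\omega|\ge|r-|v||$ implies $\int_0^\infty\sup_\omega n(v+r\omega)^2\dd r\ls\sigma^{-6}$. Thus \eqref{n3} is proved.

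Let $\mathsf k_g(v)^2=\int\cK(v-v_*)|g(v_*)|^2\dd v_*$. The same argument and the bound $n\le\sigma^{-4}$ give
\[
\int_{\sigma^2}^\infty\mathsf f_g\dd r\ls\mathsf k_g,\qquad\int_0^{\sigma^2}r\,\mathsf f_g^2\dd r\ls\mathsf k_g^2,\qquad\text{hence}\quad\int_0^\infty\min\{1,\sigma^{-1}r^{1/2}\}\mathsf f_g\dd r\ls\mathsf k_g .
\]
In \eqref{bfine}, the region $r<r'\le\sigma^2$ is bounded by Hardy's inequality applied to $r^{1/2}\mathsf f_g$. The region $r<r'$, $r'>\sigma^2$ is bounded by the first and third of these estimates. So $|\mathsf b(ng,ng')|\ls\mathsf k_g\mathsf k_{g'}$, and Cauchy-Schwarz in $v$ proves \eqref{n4}.

We have used only the triangle inequality and operator bounds on $L^2(\mathbb S^2)$. These extend to Hilbert-valued functions.
\end{proof}

\subsection{Local equilibria}
\begin{lem}\label{eqm}
On a ball $|a|_0<c\sigma^3$ of the complexified $\ker L$, with universal $c$, there is a holomorphic map $q$ with the following properties. It commutes with $v\mapsto-v$, vanishes to second order at $0$, and satisfies
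\[
Pq(a)=0,\qquad |q(a)|\ls\sigma^3\bar\se,\qquad |q(a)_{\rm odd}|\ls\sigma^4\bar\se .
\]
For real $a$, the function $\cE(a)=a+q(a)$ is real and $L\cE(a)=\Gamma(\cE(a))$. Let $(\varrho_0,E_0)=z^{-1}\int(1,|v|^2)M$, so that $\varrho_0\sim E_0\sim1$. With $\varrho=\varrho_0+\la a,n\ra$, $u=u_a$ and $p=p_a$,
\begin{equation}\label{flux}
\Phi:=\la q,\mathsf B\ra=\frac{u\otimes u-\frac13|u|^2\mathrm{Id}}\varrho,\qquad
\Psi:=\la q,\mathsf A\ra=\Big\{\frac53\Big(\frac{E_0+3p}\varrho-\frac{E_0}{\varrho_0}\Big)-\frac{2|u|^2}{3\varrho^2}\Big\}u .
\end{equation}
\end{lem}
\begin{proof}
For $b=n\psi\in\ker L$ define $q_0$ by
\[
\frac1{e^{|v|^2/2+\lambda-\psi}-1}=M+zn(b+q_0(b)),\qquad\text{that is,}\qquad b+q_0(b)=\frac{n(e^\psi-1)}{1-M(e^\psi-1)} .
\]
If $|b|_0<c\sigma^3$, then $|\psi|\ls c(\sigma^4+\sigma^3d^{1/2})\la v\ra^2\ls c\,d\la v\ra^2$ and $|\psi_{\rm odd}|\ls c\sigma^3|v|$. For small $c$ the last denominator has modulus at least $\frac12$, and Taylor's formula gives
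\[
|q_0|\ls\mu^{1/4}d^{-2}(\sigma^8+\sigma^6d)\ls\sigma^3\bar\se,\qquad |(q_0)_{\rm odd}|\ls\mu^{1/4}d^{-2}(\sigma^7d^{1/2}+\sigma^6d)\ls\sigma^4\bar\se .
\]
By these bounds the components of $q_0$ along $\se$, $|v|^2n$ and $vn$ are $O(\sigma^3)$, $O(\sigma^4)$ and $O(\sigma^5)$. Since $(|v|+|v|^2)n\ls\sigma^{-1}\bar\se$, the function $P^\perp q_0$ satisfies the asserted pointwise bounds. By the Schwarz lemma $|Pq_0(b)|_0\ls\sigma^{-3}|b|_0^2$. So $b\mapsto b+Pq_0(b)$ has a holomorphic inverse $b(a)$ on a smaller ball, and we set $q(a)=P^\perp q_0(b(a))$.

The density $M/z+n\cE(a)$ has mass $\varrho$, momentum $u$ and second moment $E_0+3p$, and it is radial about $u/\varrho$. Computing its second and third moments and removing the terms linear in $a$ gives \eqref{flux}.
\end{proof}

Let $\Upsilon$ be holomorphic on this ball, with values in a Hilbert space and bounded by $1$. Let $\|a\|,\|a'\|\le\delta\sigma^3$ with $\delta$ small. Expanding $\Upsilon$ in a power series, we see that $\Upsilon(a)$ is a bounded multiplier of $H^1$, $H^2$ and $X$, and that
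\begin{equation}\label{comp}
\|\Upsilon(a)-\Upsilon(a')\|\ls\sigma^{-3}\|a-a'\|,\qquad \|\Upsilon'(a)b\|\ls\sigma^{-3}\|b\| .
\end{equation}
The same holds in $X$. If $\Upsilon'(0)=0$, the right sides gain a factor $\delta$.

\section{A priori estimates and global well-posedness}\label{s4}

We work on an interval $[0,\tau]$. By \eqref{dict}, the hypothesis of Theorem \ref{main} is $\|g_0\|^2\ls\delta_*\min\{\ell^2,\Theta\}$.

\subsection{An interaction functional and the local theory}
Let $g^{[y]}(t,v)=\|\sJ g(t,\cdot,v)\|_{L^2(|x-y|<1)}$, and define
\begin{gather*}
\cB(g,g')=\frac1\ell\int_0^\tau\!\!\int_{\R^3}I(g^{[y]},g'^{[y]})\dd y\dd t,\\
\|g\|_\#=\Big\|\sup_{t\le\tau}|\sJ g(t,x+tv,v)|\Big\|_{L^2_{x,v}},\qquad
\|g\|_\cX^2=\|g\|_\#^2+\frac1\ell\int_0^\tau\|g\|_+^2\dd t .
\end{gather*}
The quantity $\cB^{1/2}$ is subadditive in each argument. Integration along characteristics gives
\begin{equation}\label{char}
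\sup_t\|g\|^2\le\|g\|_\#^2\le\|g(0)\|^2+2\iiint|\sJ D_tg||\sJ g| .
\end{equation}
Apply Proposition \ref{nl} in the algebra $H^2(|x-y|<1)$ and integrate in $y$ and $t$. We get
\begin{equation}\label{Bnl}
\frac1\ell\int\|\Gamma_2(g,g')\|_-^2\ls\cB(g,g'),\qquad
\frac1\ell\iiint|\sJ\Gamma_3(g,g',g'')||\sJ\phi|\ls\sum\cB(g,g')^{\frac12}\cB(g'',\phi)^{\frac12}.
\end{equation}

\begin{lem}
We have
\begin{equation}\label{B}
\cB(g,g')\ls\frac1{\sigma^6\ell}\int_0^\tau\big(\|g\|_{X,+}^2\|g'\|^2+\|g\|_X^2\|g'\|_+^2\big)\dd t,\qquad
\cB(g,g')\ls\Theta^{-1}\|g\|_\cX^2\|g'\|_\cX^2 .
\end{equation}
\end{lem}
\begin{proof}
The first bound follows from \eqref{n2} and $g^{[y]}\ls\|g(t,\cdot,v)\|_X$. It implies the second with $\sigma^6$ in place of $\Theta$. Next, $|\sJ g(t,x,v)|^2\le H(x-tv,v)$ with $\iint H=\|g\|_\#^2$, and likewise for $g'$. Hence
\[
\cB(g,g')\ls\frac1{\sigma^8\ell}\int H(x,v)H'(x',v_*)\,|v-v_*|\int_\R\one_{|x-x'+t(v-v_*)|\le2}\dd t\,\dd x\dd x'\dd v\dd v_*\ls\frac{\|g\|_\#^2\|g'\|_\#^2}{\sigma^8\ell}.\qedhere
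\]
\end{proof}

If $\int\|S\|_-^2<\infty$, the linear problem $D_tg+\ell^{-1}Lg=\ell^{-1}S$ has a unique solution, and it satisfies the energy identity. This is Lions' theorem, applied for each frequency $k$. The energy identity, Proposition \ref{gap} and \eqref{char} give
\begin{equation}\label{lin}
\|g\|_\cX^2\ls\|g(0)\|^2+\ell^{-1}\iiint|\sJ S||\sJ g|\qquad\text{if }\tau\le\ell .
\end{equation}

\begin{prop}\label{loc}
There is a universal $c>0$ such that, for $\|g_0\|^2\le c\Theta$, equation \eqref{eq} has a unique solution on $[0,\ell]$. It satisfies
\begin{equation}\label{locest}
\|g\|_\cX\ls\|g_0\|,\qquad\sup_t\|g\|_X\ls\|g_0\|_X,\qquad\|\partial^\alpha g\|_\cX\le C_N\|g_0\|_{H^N}\quad(|\alpha|\le N-2).
\end{equation}
If $F=M+zng$ is non-negative at $t=0$, it remains so.
\end{prop}
\begin{proof}
By \eqref{Bnl}--\eqref{lin}, the bilinear and trilinear Duhamel terms have norms $\ls\Theta^{-1/2}$ and $\ls\Theta^{-1}$ on $\cX$. The contraction principle gives a solution. The $\cX$ norm of any solution tends to $\|g_0\|$ as $\tau\to0$, so uniqueness follows by continuation.

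The solution map is analytic, commutes with translations, and has $j$-th differential $O_j(\Theta^{(1-j)/2})$. Its Lipschitz continuity and \eqref{diff} give the second estimate. For the third, differentiate with respect to the translation and use $\prod_{i\le j}\|\partial^{\alpha_i}g_0\|\le C_N\|g_0\|^{j-1}\|g_0\|_{H^N}$ for $\sum|\alpha_i|\le N-2$.

Let $F^-=\max\{-F,0\}$. In the rest of the proof $C$ may depend on the solution. By \eqref{bcrude}, $|\nu[g]|\le C\la v\ra$. The negative part of $F_2F_4(1+F_3)$ is at most $(F^-_2|F_4|+|F_2|F_4^-)(1+|F_3|)+|F_2F_4|F_3^-$. By symmetry and \eqref{bcrude}, its integral against $\mathrm d\Omega$ is at most $C\int\la v\ra F^-$. Since $F^-\le zn|g|$, it follows from \eqref{gainloss} that $Y=\iint e^{-\la x\ra}F^-$ satisfies
\[
Y'\le C\iint e^{-\la x\ra}\la v\ra F^-\le C\big(\rho Y+e^{-\rho^2/8}\big)\qquad\text{for all }\rho\ge1 .
\]
If $Y(0)=0$, Gronwall's lemma and $\rho\to\infty$ give $Y=0$.
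\end{proof}

\subsection{Macroscopic dissipation for a general equation}
Put $K=\ell|k|$, $\gamma=\min\{\sigma^2K^2,\sigma^2K,1\}$ and
\[
\cD(g)=\|P^\perp g\|_+^2+\|\min\{1,K\}V_g\|^2+\|\gamma^{1/2}h_g\|^2 .
\]

\begin{lem}\label{macro}
If $D_tg=\ell^{-1}S$, then
$\ \ell^{-1}\int_0^\tau\cD(g)\ls\sup_t\|g\|^2+\ell^{-1}\int_0^\tau(\|P^\perp g\|_+^2+\|S\|_-^2)$.
\end{lem}
\begin{proof}
Fix $k$, extend $\hat g(t,k)$ and $\hat S(t,k)$ by zero, and denote their Fourier transforms in time by $\breve g,\breve S$. Then $i(\varsigma+v\cdot k)\breve g=\ell^{-1}\breve S+\hat g(0)-e^{-i\varsigma\tau}\hat g(\tau)$. With $m=\min\{1,\ell^2(\varsigma+v\cdot k)^2\}$ this gives
\[
\int_\R\int_{|v|\le1}m|\breve g|^2\dd v\dd\varsigma\ls\int_0^\tau|\hat S|_-^2\dd t+\ell\big(|\hat g(0)|_0^2+|\hat g(\tau)|_0^2\big).
\]
It remains to bound $\int_{|v|\le1}m|a|^2$ from below for $a=n\psi\in\ker L$. Let $\sigma^2\le\rho\le1$. On the ball $|v|\le\rho$ we have $n\gtrsim\rho^{-2}$, and $m\gtrsim\min\{1,K\rho\}^2$ outside a slab of width $c\rho$. For a small universal $c$, such a slab carries at most half of $\int_{|v|\le\rho}|\psi|^2$, because $\psi$ is a quadratic polynomial. Thus
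\[
\int_{|v|\le1}m|a|^2\gtrsim\min\{1,K\rho\}^2\rho^{-4}\int_{|v|\le\rho}|\psi|^2 .
\]
Note that $\psi(0)=c_\kappa h_a$. The choice $\rho=1$ gives the lower bound $\min\{1,K\}^2(\sigma^2|h_a|^2+|V_a|^2)$. For $K\ge1$, the choice $\rho=\max\{\sigma^2,1/K\}$ gives $\gamma|h_a|^2$.
\end{proof}

\subsection{The rarefied regime}
\begin{prop}\label{rare}
Let $\ell\ge\sigma^{-2}$ and $\|g_0\|^2\le c\sigma^8\ell$ with $c$ small. Then every solution on $[0,\tau]$ satisfies
\begin{equation}\label{ap}
\sup_t\|g\|\ls\|g_0\|,\qquad\ell^{-1}\int_0^\tau\|g\|_{X,+}^2\dd t\le C_\kappa(1+\ell^{-2})\|g_0\|^2 .
\end{equation}
\end{prop}
\begin{proof}
Let $g^{\rm I}$ solve $D_tg^{\rm I}+\ell^{-1}\la v\ra g^{\rm I}=\ell^{-1}\Gamma_3(g,g,g)$ with $g^{\rm I}(0)=g_0$, and set
\[
Y=\|g_0\|^2+\cB(g,g)+\cB(g,g^{\rm I}).
\]
The energy identities, \eqref{char} and \eqref{Bnl} give
$\sup_t\|g\|^2+\ell^{-1}\int\|P^\perp g\|_+^2+\|g^{\rm I}\|_\cX^2\ls Y$.
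The difference $g^{\rm II}=g-g^{\rm I}$ satisfies $D_tg^{\rm II}=\ell^{-1}S$, where $S=\la v\ra g^{\rm I}-Lg+\Gamma_2(g,g)$ and $\ell^{-1}\int\|S\|_-^2\ls Y$. By Lemma \ref{macro}, $\ell^{-1}\int\cD(g^{\rm II})\ls Y$.

Split $g^{\rm II}=g^{\rm lo}+g^{\rm hi}$ at the frequency $k_0=(\sigma^2\ell)^{-1}\le1$. For $|k|>k_0$ we have $\gamma=1$, so $\|g^{\rm hi}\|_\cX^2\ls Y$ by \eqref{char}. For $|k|\le k_0$ we have $|k|^2\le k_0^2\gamma$, so
\[
\sup_t\|g^{\rm lo}\|_X^2+\ell^{-1}\int\|g^{\rm lo}\|_{X,+}^2\ls k_0^2Y .
\]
Insert $g=g^{\rm I}+g^{\rm hi}+g^{\rm lo}$ in the definition of $Y$. Use the first bound in \eqref{B} for the pairs that contain $g^{\rm lo}$, and the second for the others. Since $\sigma^{-6}k_0^2\le(\sigma^8\ell)^{-1}$, we get $Y\ls\|g_0\|^2+Y^2/(\sigma^8\ell)$. The quantity $Y$ is continuous in $\tau$ and equals $\|g_0\|^2$ at $\tau=0$. Hence $Y\ls\|g_0\|^2$, and \eqref{ap} follows.
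\end{proof}

\subsection{Expansion around the local equilibrium}\label{ss:corr}
In this subsection $g$ is any solution for which
\[
A:=\sup_{t\le\tau}\|g\|=\delta\sigma^3,
\]
with $\delta$ below a small universal constant. We define two Fourier multipliers $\mathsf P$ and $\Pi$, whose symbols are operators on $L^2_v$.
\begin{itemize}
\item For $K\le1$, let $\mathsf P=P$ and $\Pi=P^\perp$.
\item For $1<K\le\sigma^{-2}$, let $\chi_k=\one_{K|v|\le1}$, $\se_k=\chi_k\se/|\chi_k\se|_0^2$, $\mathsf P\phi=\la\phi,\se_k\ra\se$ and $\Pi\phi=\chi_k(\phi-\mathsf P\phi)$.
\item For $K>\sigma^{-2}$, let $\mathsf P=\Pi=0$.
\end{itemize}
In the middle range $|\chi_k\se|_0\sim1$ and $|\se_k-\se|_0\ls\gamma^{1/2}$. Both symbols are uniformly bounded, their ranges are orthogonal, and $\mathsf P\Pi=0$. Set
\begin{gather*}
a=\mathsf Pg,\qquad q=q(a),\qquad\tilde q=\Pi q,\qquad w=g-\tilde q,\qquad R=g-\cE(a),\\
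\cD=\cD(w),\qquad Z^2=A^2+\ell^{-1}\int_0^\tau\cD\dd t .
\end{gather*}
Then $\|w\|\sim\|g\|$ and $a=\mathsf Pw$. Write $a=a^\flat+h^\sharp\se$, where $a^\flat=\one_{K\le1}Pg=h\se+V$ and $V=(u,p)$. From the definition of $\cD$,
\begin{equation}\label{D}
\|w-a\|_++\|\gamma^{1/2}a\|+\ell\|\nabla V\|+\sigma\ell\|\nabla h\|+\sigma\|h^\sharp\|\ls\cD^{1/2}.
\end{equation}

\begin{lem}\label{corr}
We have $\|R\|_++\ell\|\partial_ta\|\ls\cD^{1/2}$ and
\begin{equation}\label{weq}
D_tw+\ell^{-1}Lw=\ell^{-1}S,\qquad\|S\|_-\ls\delta\cD^{1/2}.
\end{equation}
Moreover, with $\mathcal I_1=\int_0^t(\nabla\cdot(hu),h)$ and $\mathcal I_2=\sigma^{-1}\int_0^t(\nabla\cdot(hu),p)$,
\begin{equation}\label{en}
Z^2\ls\|g_0\|^2+\frac A\ell\int_0^\tau\|u\|_X\cD^{1/2}\dd t+\sup_{t\le\tau}\big(|\mathcal I_1|+|\mathcal I_2|\big).
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: the corrector.} By \eqref{diff}, \eqref{comp} and Lemma \ref{eqm}, for all $v$ and $\rho>0$,
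\[
\|\min\{1,\rho|k|\}q(\cdot,v)\|\ls\delta\,\bar\se(v)\,\|\min\{1,\rho|k|\}a\| .
\]
The odd part of $q$ satisfies this with an extra factor $\sigma$. A direct computation gives $\int\la v\ra^j\bar\se^2\min\{1,K|v|\}^2\dd v\sim\gamma$ for $j=0,2$. Averaging over $\rho$, we find
\[
\|\la v\ra\min\{1,K|v|\}q\|+\|\gamma^{1/2}q\|_++\sigma^{-1}\|\min\{1,K|v|\}q_{\rm odd}\|\ls\delta\cD^{1/2}.
\]
Since $Pq=0$, we have $\tilde q=q$ for $K\le1$. In the middle range $|\mathsf P\hat q|_0=|\la\hat q,\se_k-\se\ra|\ls\gamma^{1/2}|\hat q|_0$, and $\tilde q_{\rm odd}=\chi_kq_{\rm odd}$. Therefore
\begin{equation}\label{qt}
\|q-\tilde q\|_++\ell\|v\cdot\nabla\tilde q\|+\sigma^{-1}\ell\|\one_{K>1}v\cdot\nabla\tilde q_{\rm odd}\|\ls\delta\cD^{1/2}.
\end{equation}

\emph{Step 2: the equation.} The bound on $R=(w-a)-(q-\tilde q)$ follows. By Lemma \ref{eqm} and Proposition \ref{nl},
\[
\ell D_tg=-LR+\Gamma(g)-\Gamma(\cE(a)),\qquad\|\Gamma(g)-\Gamma(\cE(a))\|_-\ls\delta\|R\|_+ .
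\]
We have $\partial_ta=\mathsf P(D_tg-v\cdot\nabla w-v\cdot\nabla\tilde q)$. Also $\ell\|\mathsf P(v\cdot\nabla w)\|\ls\cD^{1/2}$, because $\mathsf P(v\se)=0$ and $K|v|\le1$ on the support of $\se_k$. This proves the bound on $\partial_ta$. Then \eqref{comp} gives $\ell\|\partial_t\tilde q\|\ls\delta\cD^{1/2}$. So \eqref{weq} holds with
\[
S=L(q-\tilde q)+\Gamma(g)-\Gamma(\cE(a))-\ell D_t\tilde q .
\]

\emph{Step 3: the energy estimate.} We have $|(S,w-a)|\ls\delta\cD$ and, by orthogonality, $(S,a)=-\ell(v\cdot\nabla\tilde q,a)$. Only $\tilde q_{\rm odd}$ contributes against $h^\sharp\se$, and this contribution is $O(\delta\cD)$ by \eqref{D} and \eqref{qt}. The remaining term $(v\cdot\nabla q,a^\flat)$ is a combination, with bounded coefficients, of $(\nabla\cdot\Phi,u)$, $(\nabla\cdot\Psi,p)$ and $\sigma(\nabla\cdot\Psi,h)$.

In \eqref{flux} we have $\varrho-\varrho_0=(h+h^\sharp)/c_\kappa+3m_2p/m_4$. Hence $\Psi=c'\sigma^{-1}hu+\Psi'$ with a constant $|c'|\ls1$, and
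\[
\|\Phi\|+\|\Psi'\|\ls(A+\sigma^{-2}A^2)\|u\|_X+\sigma^{-1}A\|h^\sharp\|\ls A\|u\|_X+\delta\cD^{1/2}.
\]
Now combine the energy identity for \eqref{weq} with Lemma \ref{macro} and \eqref{D}, and absorb the terms $O(\delta Z^2)$.
\end{proof}

\subsection{The two convective terms}
We keep the setting of Section \ref{ss:corr}. The local conservation laws for \eqref{eq} give, with $c_s^2=m_4/(3m_2)$,
\begin{equation}\label{cons}
\partial_tu+\nabla p=\nabla\cdot\cF,\qquad\partial_tp+c_s^2\nabla\cdot u=\nabla\cdot\cF,\qquad\partial_th=\sigma\nabla\cdot\cF .
\end{equation}
In the first equation $\cF=-\one_{K\le1}(\Phi+\la R,\mathsf B\ra)$. In the other two, $\cF$ is a bounded multiple of $\one_{K\le1}(\Psi+\la R,\mathsf A\ra)$. Writing $L^j$ for $L^j(0,\tau)$, we have
\begin{equation}\label{L2}
\begin{gathered}
\|\cF\|_{L^2H^2}\ls(1+A/\ell)\sigma^{-1}\ell^{1/2}Z,\qquad \|\nabla V\|_{L^2H^2}+\sigma\|\nabla h\|_{L^2H^2}\ls\ell^{-1/2}Z,\\
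\big\|\,\|R\|_++\ell\|\partial_ta\|+\sigma\|h^\sharp\|\,\big\|_{L^2}\ls\ell^{1/2}Z .
\end{gathered}
\end{equation}

\begin{lem}\label{I2}
We have $|\mathcal I_2|\ls\delta(1+A/\ell)Z^2$.
\end{lem}
\begin{proof}
Let $\theta=h/\sigma$. Let $u^{(j)}$ be the $j$-th time derivative of $u$ computed from \eqref{cons} with $\cF=0$. Thus $u^{(2j+1)}=-c_s^{2j}\nabla\Delta^jp$ and $u^{(2j+2)}=c_s^{2j+2}\nabla\Delta^j\nabla\cdot u$. Define
\[
\mathcal C_2(\theta,V,V)=\int\theta\Big\{\tfrac12|u|^2-\frac2{c_s^2}\big(u\cdot u^{(2)}-\tfrac12|u^{(1)}|^2\big)+\frac1{c_s^4}\big(u\cdot u^{(4)}-u^{(1)}\cdot u^{(3)}+\tfrac12|u^{(2)}|^2\big)\Big\}\dd x .
\]
Each term has at most four derivatives, so integration by parts shows that $\mathcal C_2$ is a bounded trilinear form on $H^2$. By \eqref{cons}, the time derivative of $\mathcal C_2(\theta,V,V)$ equals
\[
\int\theta u\cdot\big(u^{(1)}-2c_s^{-2}u^{(3)}+c_s^{-4}u^{(5)}\big)=-\int\theta u\cdot\nabla(1-\Delta)^2p=(\nabla\cdot(\theta u),p),
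\]
plus terms in which one argument of $\mathcal C_2$ is replaced by $\nabla\cdot\cF$. Since $\mathcal C_2$ is translation invariant, this derivative can be moved onto the other two arguments. Hence
\[
|\mathcal I_2|\ls\sigma^{-1}A^3+\sigma^{-1}A\,\|\cF\|_{L^2H^2}\|\nabla(h,V)\|_{L^2H^2}\ls(1+A/\ell)\sigma^{-3}AZ^2 .\qedhere
\]
\end{proof}

Let $\cP$ be the Leray projection and $\cP^\perp=1-\cP$. Let $\phi_0=L^{-1}\mathsf B$, with entries in $(\ker L)^\perp$. By isotropy and parity,
\begin{equation}\label{visc}
\la v\cdot\nabla a^\flat,\phi_0\ra=\bar\nu\big(\nabla u+\nabla u^{\mathsf T}-\tfrac23\nabla\cdot u\,\mathrm{Id}\big),\qquad\bar\nu=\frac3{m_2}\la\mathsf B_{12},L^{-1}\mathsf B_{12}\ra .
\end{equation}
Proposition \ref{gap} shows that $\bar\nu\sim1$.

\begin{lem}\label{I1}
If $Z\le\delta_0\min\{\ell,\sigma^3\}$ with $\delta_0$ small, then $|\mathcal I_1|\ls\delta_0Z^2$.
\end{lem}
\begin{proof}
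Let $\mathcal C_1(U,h,h')$ be the symmetrization of $(\nabla\cdot(Uh),h')$ in $h,h'$. The product rule and the usual commutator estimate for a transport term give
\begin{gather}
|\mathcal C_1(U,h,h)|\ls\|U\|_X\|h\|\,\|\nabla h\|,\label{C1a}\\
|\mathcal C_1(U,h,h')|\ls\big(\|\nabla U\|_{L^\infty}+\|\nabla^2U\|_{L^3}+\|\nabla\cdot U\|\big)\|h\|\,\|h'\|\ls\|\nabla U\|\,\|h\|\,\|h'\| .\label{C1b}
\end{gather}
By \eqref{C1a}, $|\mathcal I_1|\ls Z^3/(\sigma\ell)$, which suffices if $\ell\ge\sigma^2$. Assume from now on that $\ell<\sigma^2$.

\emph{Step 1: the acoustic part.} By \eqref{cons}, $c_s^2\cP^\perp u=\cP^\perp\cF-\partial_t\zeta$ with $\zeta=\nabla\Delta^{-1}p$. By \eqref{C1a} and \eqref{L2}, the first term contributes $O(\sigma^{-2}Z^3)$ to $\mathcal I_1$. For the second term,
\[
\int\mathcal C_1(\partial_t\zeta,h,h)=\big[\mathcal C_1(\zeta,h,h)\big]_0^t-2\sigma\int\mathcal C_1(\zeta,h,\nabla\cdot\cF).
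\]
Move the derivative off $\cF$ by translation invariance and use \eqref{C1b}. The result is $O(\sigma^{-1}Z^3)$.

\emph{Step 2: the viscous stress.} Call a tensor field \emph{negligible} if it equals $\Sigma_1+\Sigma_2+\partial_t\Sigma_3$ with
\[
\|\Sigma_1\|_{L^1X}+\|\Sigma_3\|_{L^\infty H^2}\ls Z,\qquad\|\Sigma_2\|_{L^2H^1}\ls\sigma\ell^{1/2}Z,\qquad\|\one_{K\le1}\nabla\Sigma_3\|_{L^2X}\ls\sigma\ell^{-1/2}Z .
\]
The field $\Phi$ is negligible, since $\|\Phi\|_{L^1X}\ls Z^2/\ell$. We now compute $\la R,\mathsf B\ra$ modulo negligible fields.

Put $L_a=L-\Gamma'(\cE(a))$. By Propositions \ref{gap} and \ref{nl} and a Neumann series, there is a unique $\phi_a\perp\ker L$ with $\la L_ar,\phi_a\ra=\la r,\mathsf B\ra$ for all $r\perp\ker L$. It is holomorphic in $a$ on a ball of radius $\sim\sigma^3$, and $|\phi_a|_+\ls1$. We have $\ell D_tg=-L_aR+R'$ with $\|R'\|_-\ls\sigma^{-3}\|R\|_+^2$. Hence
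\[
\la R,\mathsf B\ra=\la R',\phi_a\ra+\ell\la R,\partial_t\phi_a\ra-\la L_aPR+\ell v\cdot\nabla R,\phi_a\ra-\partial_t\big(\ell\la R,\phi_a\ra\big)-\ell\la D_t\cE(a),\phi_a\ra .
\]
We estimate these terms by \eqref{comp} and \eqref{L2}. The first two are $O(\sigma^{-3}\ell Z^2)$ in $L^1H^2$. The third is $O(\ell^{3/2}Z)$ in $L^2H^1$, because $PR=Pg-a$ has frequencies $K>1$. In the fourth, $\Sigma_3=\ell\la R,\phi_a\ra$ satisfies $\|\one_{K\le1}\nabla\Sigma_3\|_{L^2X}\ls\ell^{1/2}Z$. So these four terms are negligible.

In the last term $D_t\cE(a)=\cE'(a)\partial_ta+v\cdot\cE'(a)\nabla a$. Insert $a=h\se+V+h^\sharp\se$ and use \eqref{cons}. The terms containing $\nabla\cF$, $\partial_th^\sharp$ or $\nabla h^\sharp$ are $O(\sigma^{-1}\ell^{3/2}Z)$ in $L^2H^1$, hence negligible. What remains is
\[
\ell\,\mathsf N(a)\nabla V+\ell\,\mathsf c(a)\nabla h,\qquad\mathsf c(a)=\la v\,\cE'(a)\se,\phi_a\ra ,
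\]
where the tensors $\mathsf N,\mathsf c$ are holomorphic, $|\mathsf N|\ls1$, and $\mathsf N(0)\nabla V$ is given by \eqref{visc}. Since $|\cE'(a)\se|\ls\bar\se$, we have $|\mathsf c|\ls\sigma$. By parity, $\mathsf c(a)=0$ when $u=0$. Therefore
\[
\|\ell\,\mathsf c(a)\nabla h\|_{L^1X}\ls\ell\sigma^{-2}\|u\|_{L^2X}\|\nabla h\|_{L^2H^2}\ls\sigma^{-3}Z^2\le Z .
\]
Replacing $\mathsf N(a)$ by $\mathsf N(a^\flat)$ produces an error $O(\ell\sigma^{-4}Z^2)$ in $L^1X$, which is also negligible. Put $\mathsf N^\flat=\mathsf N(a^\flat)-\mathsf N(0)$, so that $\|\mathsf N^\flat\|_{L^\infty H^2}\ls\delta_0$.

By \eqref{cons}, $\nabla(\cP^\perp u,p)=\partial_t\mathcal RV+\mathcal R\nabla\cF$, where $\mathcal R$ denotes bounded Fourier multipliers. The field $\ell\mathsf N^\flat\mathcal R\nabla\cF$ is negligible as above. So is $\ell\mathsf N^\flat\partial_t\mathcal RV$, since
\[
\|\ell(\partial_t\mathsf N^\flat)\mathcal RV\|_{L^1X}\ls\sigma^{-3}Z^2,\qquad\|\nabla(\ell\mathsf N^\flat\mathcal RV)\|_{L^2H^2}\ls\sigma^{-1}\ell^{1/2}Z\le\sigma\ell^{-1/2}Z .
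\]
We have shown that $U=\cP u$ satisfies
\begin{equation}\label{stokes}
\partial_tU-\ell\bar\nu\Delta U-\ell\cP^\flat\nabla\cdot(\mathsf N^\flat\nabla U)=\cP^\flat\nabla\cdot(\Sigma_1+\Sigma_2+\partial_t\Sigma_3),\qquad\cP^\flat=\one_{K\le1}\cP,
\end{equation}
with a negligible field on the right.

\emph{Step 3: the solenoidal part.} Let $U_3=\cP^\flat\nabla\cdot\Sigma_3$ and write $U=U_1+U_2+U_3$. Here $U_1$ solves \eqref{stokes} with the field $\Sigma_1$ alone and with datum $(U-U_3)(0)$. Then $U_2$ solves it with the field $\Sigma_2+\ell(\bar\nu+\mathsf N^\flat)\nabla U_3$ and with zero datum.

For $\partial_tU-\ell\bar\nu\Delta U=\nabla\cdot\Sigma$ we have the standard estimates \cite{BCD}
\[
\ell\|\nabla U\|_{L^1\dot B^{3/2}_{2,1}}\ls\|U(0)\|_{\dot B^{1/2}_{2,1}}+\|\Sigma\|_{L^1\dot B^{3/2}_{2,1}},\qquad
\ell\|U\|_{L^2X}\ls\|\Sigma\|_{L^2H^1}\ \text{ if }U(0)=0 .
\]
The space $\dot B^{3/2}_{2,1}$ is an algebra containing $X$, and $H^1\subset\dot B^{1/2}_{2,1}$. So the term with $\mathsf N^\flat$ is a small perturbation in both estimates, and
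\[
\|\nabla U_1\|_{L^1\dot B^{3/2}_{2,1}}\ls Z/\ell,\qquad\|U_2+U_3\|_{L^2X}\ls\sigma\ell^{-1/2}Z .
\]
Use the first inequality of \eqref{C1b} for the divergence-free field $U_1$, and \eqref{C1a} for $U_2+U_3$. Both contributions to $\mathcal I_1$ are $O(Z^3/\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $\ell\ge\sigma^{-2}$, Proposition \ref{rare} gives \eqref{ap}. If $\ell<\sigma^{-2}$, the hypothesis gives $\|g_0\|\ls\delta_*^{1/2}\min\{\ell,\sigma^3\}$. As long as $Z\le\delta_0\min\{\ell,\sigma^3\}$, estimates \eqref{D} and \eqref{en} and Lemmas \ref{I2} and \ref{I1} yield $Z^2\ls\|g_0\|^2+\delta_0Z^2$. By continuity in $\tau$, $Z\ls\|g_0\|$. Since $g=a+q(a)+R$, we again obtain \eqref{ap}. Proposition \ref{loc} now gives global existence, uniqueness, non-negativity and \eqref{stab}.

It remains to prove \eqref{high}. Here $C$ and $\eta$ depend only on $\lambda,T,N$. Since $\|g_0\|\ls\ell\le C$, estimate \eqref{ap} gives $\ell^{-1}\int_0^\infty\|g\|_{X,+}^2\le C$. The Hilbert norms $(\|\cdot\|_X^2+\beta^2\|\cdot\|_{H^N}^2)^{1/2}$ are algebra norms, uniformly in $\beta>0$. Proposition \ref{nl} with $\beta=\|g\|_X/\|g\|_{H^N}$ gives
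\begin{equation}\label{tame}
\|\Gamma(g)\|_{H^N,-}\le C\|g\|_{X,+}\|g\|_{H^N}+C\|g\|_X\|P^\perp g\|_{H^N,+}.
\end{equation}
Let $I_j=[j\ell,(j+1)\ell]$. If $\sup_{I_j}\|g\|_X\le\eta$ with $\eta$ small, then on $I_j$
\[
\frac{\mathrm d}{\mathrm dt}\|g\|_{H^N}^2+\frac c\ell\|P^\perp g\|_{H^N,+}^2\le\frac C\ell\|g\|_{X,+}^2\|g\|_{H^N}^2 .
\]
By \eqref{locest}, $\sup_{I_j}\|g\|_X^2\ls\ell^{-1}\int_{I_{j-1}}\|g\|_X^2$ for $j\ge1$. So there are at most $C$ other intervals, and on each of them we use the last estimate of \eqref{locest}. Gronwall's lemma gives
\[
\sup_t\|g\|_{H^N}^2+\ell^{-1}\int_0^\infty\|P^\perp g\|_{H^N,+}^2\le C\|g_0\|_{H^N}^2 .
\]
Lemma \ref{macro}, applied to $\partial^\alpha g$ for $|\alpha|\le N-2$, and \eqref{tame} give the same bound for $\ell\int_0^\infty\|\nabla Pg\|_{H^{N-1}}^2$. Undoing the scaling proves \eqref{high}.\qed

\section{Optimality of the smallness condition}\label{s5}

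Fix $C_1\ge1$. Call $g_0$ \emph{unstable} if \eqref{eq} has no global solution with $\sup_t\|g\|\le C_1\|g_0\|$. Let $\chi\ge0$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\subsection{A shear flow}
\begin{prop}\label{fluid}
There are $\delta_1,\Delta_1>0$, depending only on $C_1$, such that for $\ell\le\delta_1\sigma^3$ there is an unstable $g_0\ge0$ with $\|g_0\|\le\Delta_1\ell$.
\end{prop}
\begin{proof}
\emph{Step 1: growth for Navier-Stokes.} For $t_0,\Lambda\ge1$ let $\chi_\Lambda=\chi(x/\Lambda)$, $\vartheta=x_1-t\chi_\Lambda\sin x_2$ and
\[
U^\Lambda=-\operatorname{curl}\big(\chi_\Lambda(0,\cos\vartheta,\cos x_2)\big)=\chi_\Lambda(\sin x_2,0,\sin\vartheta)+O_{t_0}(\Lambda^{-1}),\qquad0\le t\le t_0 .
\]
Then $\partial_tU^\Lambda+U^\Lambda\cdot\nabla U^\Lambda-\Lambda^{-1}\Delta U^\Lambda=O_{t_0}(\Lambda^{-1})$, with support in $|x|\le2\Lambda$. Let $U\in L^\infty(0,t_0;H^2)$ solve the incompressible Navier-Stokes equations with viscosity $\Lambda^{-1}$ and datum $U^\Lambda(0)$. The $L^2$ energy estimate gives $\|U-U^\Lambda\|_{L^2}\le C_{t_0}\Lambda^{1/2}$.

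For $|x|\le\Lambda$, the third component of $U^\Lambda(t_0)$ is $\sin(x_1-t_0\sin x_2)$. A translation by $1/t_0$ in $x_2$ changes it by $\gtrsim\Lambda^{3/2}$ in $L^2$. So, if $\Lambda$ is large in terms of $t_0$,
\begin{equation}\label{grow}
\|\nabla U(t_0)\|_{L^2}\gtrsim t_0\Lambda^{3/2}.
\end{equation}
Let $t_0$ be a large universal multiple of $C_1$, and fix such a $\Lambda$. Take
\[
g_0=3m_2^{-1}\varrho_0\bar\nu\Lambda\ell\,\big(U^\Lambda(0)\cdot v+C\chi_{2\Lambda}|v|\big)n ,
\]
with a universal $C$ that makes $g_0\ge0$. Then $\|g_0\|\ls\Lambda^{5/2}\ell$.

\emph{Step 2: a fluid limit that is uniform in $\lambda$.} Suppose that $g_0$ fails to be unstable along a sequence of parameters with $\ell/\sigma^3\to0$. We may assume that $\varrho_0$ and $\bar\nu$ converge. Apply Section \ref{ss:corr} with $\tau=t_1/\ell$, where $t_1$ is any fixed time. Then $A=O(\ell)$ and $\delta\to0$. Use $\|u\|_X\ls A$ in \eqref{en}, estimate $\mathcal I_1$ by \eqref{C1b}, and estimate $\mathcal I_2$ by Lemma \ref{I2}. This gives
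\[
Z^2\ls\|g_0\|^2+\ell^{-1}A^2t_1^{1/2}Z+o(1)Z^2,\qquad\text{so}\quad Z=O(\ell).
\]

Pass to the time variable $\ell t$, and put $(\tilde u,\tilde p)=(u,p)/\ell$, which is bounded in $L^\infty H^2$. In $L^2(0,t_1)$ we have $\cD^{1/2}=O(\ell^2)$, $\|S\|_-=o(\ell^2)$ and $\|\cF\|=o(\ell)$. By \eqref{cons},
\[
\partial_t\cP\tilde u=-\ell^{-2}\cP^\flat\nabla\cdot\big(\Phi+\la w,\mathsf B\ra\big)
\]
is bounded in $L^2H^1$. So a subsequence of $\cP\tilde u$ converges in $C([0,t_1];L^2_{\rm loc})$ to some $u_\infty$. Testing \eqref{weq} against $\phi_0$ and using \eqref{visc}, we see that $-\ell^{-2}\cP^\flat\nabla\cdot\la w,\mathsf B\ra\to\bar\nu\Delta u_\infty$ in distributions. Also $\varrho-\varrho_0\to0$ uniformly.

For the acoustic part we argue as Lions and Masmoudi \cite{LM}. By \eqref{cons}, both $\ell\partial_t\cP^\perp\tilde u+\nabla\tilde p$ and $\ell\partial_t\tilde p+c_s^2\nabla\cdot\tilde u$ tend to $0$ in $L^2H^1$. Thus $\cP^\perp\tilde u\rightharpoonup0$, and
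\[
\nabla\cdot(\cP^\perp\tilde u\otimes\cP^\perp\tilde u)=\tfrac12\nabla\big(|\cP^\perp\tilde u|^2-c_s^{-2}\tilde p^2\big)-c_s^{-2}\ell\,\partial_t(\tilde p\,\cP^\perp\tilde u)+o(1).
\]
In view of \eqref{flux}, the limit satisfies $\partial_tu_\infty+\varrho_0^{-1}\cP\nabla\cdot(u_\infty\otimes u_\infty)=\bar\nu\Delta u_\infty$. Define $U$ by $u_\infty(t)=\varrho_0\bar\nu\Lambda\,U(\bar\nu\Lambda t)$. Then $U$ is a solution as in Step 1, and $\sup_t\|U\|_{H^2}\ls C_1\Lambda^{3/2}$. This contradicts \eqref{grow}.
\end{proof}

\subsection{Absorption of test particles}
\begin{prop}\label{test}
There is $\Delta_2$, depending only on $C_1$, such that for all $\lambda,\ell>0$ there is an unstable $g_0\ge0$ with $\|g_0\|^2\le\Delta_2\Theta$.
\end{prop}
\begin{proof}
\emph{Step 1: the datum.} Let $\eta$ be a small universal constant, and let $\Lambda$ be large in terms of $C_1$ and $\eta$. We work with the dilated function $g(t/\Lambda,x/\Lambda,v)$, which we still call $g$. It solves \eqref{eq} with $\ell'=\Lambda\ell$ in place of $\ell$. Put $\vartheta=1+\sigma^2\ell'$, so that $\Theta'=\sigma^6\vartheta\le\Lambda\Theta$. Let $v_0=(|v_0|,0,0)$, and choose parameters as follows.
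\begin{itemize}
\item If $z\ge\frac12$, let $\rho=1$, $\beta^2=\eta\vartheta$, $|v_0|=3\sigma^2$ and $t_0=\eta\ell'/\vartheta$.
\item If $z<\frac12$, so that $\sigma\sim1$, let $\rho=\vartheta$, $\beta^2=\eta$ and $t_0=\eta\ell'/|v_0|$, with $|v_0|$ large in terms of $\ell'$ and $\eta$.
\end{itemize}
With $\alpha=\Lambda\Theta^{1/2}$ and $\mathbb B=\{|v-v_0|<r\}$, take
\[
g(0)=b+\alpha\,\chi\big(x/(3\Lambda)\big)|\mathbb B|^{-1/2}\one_{\mathbb B}(v),\qquad b=\chi(x_1/\rho,x_2,x_3)\,b_0(v),\qquad b_0=\beta\one_{|v|\le\sigma^2}.
\]
Then $\|b\|^2\sim\eta\Theta'$. The datum before dilation has norm $\ls\Lambda^{1/2}\|b\|+\alpha\ls\alpha$. Suppose that it fails to be unstable along a sequence $r\to0$. Then $\sup_t\|g\|$ is bounded independently of $r$. Moreover, with $\bar x=(0,3,0)$, the embedding $H^2\subset C^{1/2}$ in the original variables gives
\begin{equation}\label{hold}
\Big|\sup_x|g(t,x+\bar x,v)-g(t,x,v)|\Big|_0\ls C_1\Lambda^{-1/2}\alpha .
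\end{equation}
Below, $O(\cdot)$ and $o(1)$ refer to $r\to0$ with all other parameters fixed.

\emph{Step 2: decoupling.} Split $g=g^{\rm t}+g^{\rm b}$ with $g^{\rm t}=\one_{\mathbb B}g$. Let $\phi^{(i)}$ be a function placed at the vertex $v_i$, with indices modulo $4$. If $\phi^{(i)}$ is supported in $\mathbb B$, then Cauchy-Schwarz and \eqref{cap} give
\[
\int\prod_{j=1}^4|\phi^{(j)}(v_j)|\dd\Omega\le O(r^{1/2})\,|\phi^{(i)}|_0|\phi^{(i+2)}|_+|\phi^{(i+1)}|_0|\phi^{(i+3)}|_0 .
\]
Since $n_2n_4/n_1\le C_\kappa\mu_3^{1/2}$, we can apply this to $\mathcal G$, with values in the algebra $\R\oplus H^2$. We get
\[
\|\one_{\mathbb B}\mathcal G(g)\|_-+\|\mathcal G(g)-\mathcal G(g^{\rm b})\|_-\le O(r^{1/2})(1+\|g^{\rm b}\|_+).
\]
The function $\mathsf f_{g^{\rm t}}$ is supported in an interval of length $2r$. So \eqref{bcrude} gives $\|\nu[g](v)-\nu[g^{\rm b}](v)\|_{H^2}\le O(r^{1/2})\la v\ra$. By \eqref{gainloss},
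\begin{equation}\label{dec}
\ell'D_tg^{\rm b}=-Lg^{\rm b}+\Gamma(g^{\rm b})+S^{\rm b},\qquad\ell'D_tg^{\rm t}=-\nu[g^{\rm b}]\,g^{\rm t}+S^{\rm t},
\end{equation}
where $\|S^{\rm b}\|_-+\|S^{\rm t}\|\le O(r^{1/2})(1+\|g^{\rm b}\|_+)$.

\emph{Step 3: the background.} Work on $[0,t_0]\subset[0,\ell']$. By \eqref{Bnl}--\eqref{lin} and continuity in time, $\|g^{\rm b}\|_\cX\ls\|b\|$ for small $r$. Let $\bar b=b(x-tv,v)$. The same estimates, applied to $g^{\rm b}-\bar b$, give
\[
\|g^{\rm b}-\bar b\|_\cX^2\ls(t_0/\ell')\|b\|^2+\cB(\bar b,\bar b)+o(1).
\]
If $z\ge\frac12$, use the second bound in \eqref{B}. If $z<\frac12$, use the first one and note that $t_0\to0$ as $|v_0|\to\infty$. For small $r$ we obtain
\begin{equation}\label{close}
\sup_{t,x}|g^{\rm b}-\bar b|_0\ls\eta^{1/2}\sigma^3\beta .
\end{equation}

\emph{Step 4: the absorption rate.} Let $v=v_1\in\mathbb B$, so that $|v|\ge2\sigma^2$, and put $\phi=nb_0$. Energy conservation gives $\phi_2\phi_4=0$, and $M_3\ge M_2$ wherever $\phi_4\ne0$. Hence every term in
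\[
\nu[b_0]-\nu=\int\big\{\phi_3(1+2M_2)+2\phi_4(M_3-M_2)+2z\phi_3\phi_4\big\}\dd\pi
\]
is non-negative. Let $\mathsf s=\beta+\beta^2$ if $z\ge\frac12$, and $\mathsf s=\beta|v_0|$ if $z<\frac12$. Then $\nu[b_0]-\nu\gtrsim\mathsf s$. In the second case this follows from the term $\phi_3$. In the first case it follows from the terms $\phi_3M_2$ and $\phi_3\phi_4$: the set $|v_3|,|v_4|\le\sigma^2$ has $\pi$-measure $\sim\sigma^8$, and on it $\phi_3\sim\phi_4\sim\beta\sigma^{-4}$ and $M_2\sim\sigma^{-4}$.

For $v\in\mathbb B$ we also have
\begin{equation}\label{lip}
|\nu[g]-\nu[g']|\ls\big(\sigma^{-3}\la v\ra+\sigma^{-6}(|g|_0+|g'|_0)\big)|g-g'|_0 .
\end{equation}
This follows from \eqref{bcrude}, except for the term $\mathsf b(M,n(g-g'))$ when $z\ge\frac12$. For that term use \eqref{bfine}, together with $M(v+r'\omega)\ls r'^{-2}$ for $|v|\le4\sigma^2$.

For $v\in\mathbb B$ and $t\le t_0$, our choices give $\bar b(t,tv,\cdot)=b_0$ and $\bar b(t,\bar x+tv,\cdot)=0$. Define
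\[
\mathcal O(x,v)=\frac1{\ell'}\int_0^{t_0}\nu[g^{\rm b}(t,x+tv,\cdot)](v)\dd t .
\]
By \eqref{close}, \eqref{lip} and Lemma \ref{nu}, we have $|\mathcal O|\ls1$ and
\[
\mathcal O(0,v)-\mathcal O(\bar x,v)\ge(c-C\eta^{1/2})\,\mathsf s\,t_0/\ell'\gtrsim\eta^2 .
\]
Integrate the second equation of \eqref{dec} along characteristics. For $x\in\{0,\bar x\}$,
\[
g(t_0,x+t_0v,v)=\alpha|\mathbb B|^{-1/2}e^{-\mathcal O(x,v)}+o(1)\qquad\text{in }L^2(\mathbb B).
\]
So the left side of \eqref{hold} is $\gtrsim\eta^2\alpha$ at $t=t_0$. This is a contradiction when $\Lambda$ is a large multiple of $C_1^2\eta^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
We may assume $\delta_1\le1$. If $\ell\le\delta_1\sigma^3$, then $\min\{\ell^2,\Theta\}=\ell^2$, and we use Proposition \ref{fluid}. Otherwise $\Theta\le2\delta_1^{-2}\min\{\ell^2,\Theta\}$, and we use Proposition \ref{test}. The theorem follows from \eqref{dict}.
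\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Bony} J.-M. Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987).
\bibitem{CGT} K. Carrapatoso, I. Gallagher and I. Tristani, \emph{The Navier-Stokes limit of kinetic equations for low regularity data}, arXiv:2503.12046.
\bibitem{CDP} T. Chen, R. Denlinger and N. Pavlovi\'c, \emph{Local well-posedness for Boltzmann's equation and the Boltzmann hierarchy via Wigner transform}, Comm. Math. Phys. 368 (2019).
\bibitem{CGSZ} X. Chen, Y. Guo, S. Shen and Z. Zhang, \emph{Sharp $H^s_x$ ill-posedness of the hard-sphere Boltzmann equation}, arXiv:2606.01331.
\bibitem{CH} X. Chen and J. Holmer, \emph{Well/ill-posedness bifurcation for the Boltzmann equation with constant collision kernel}, Ann. PDE 10 (2024).
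\bibitem{CSZ} X. Chen, S. Shen and Z. Zhang, \emph{Sharp global stability for the hard-sphere Boltzmann equation near equilibrium}, arXiv:2610.38759.
\bibitem{Dan} R. Danchin, \emph{Global existence in critical spaces for compressible Navier-Stokes equations}, Invent. Math. 141 (2000).
\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. 108 (1987).
\bibitem{EM} M. Escobedo and A. Menegaki, \emph{Global well-posedness near Rayleigh-Jeans equilibria for the cubic NLS wave kinetic equation}, arXiv:2608.19483.
\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, \emph{Finite time blow-up and condensation for the bosonic Nordheim equation}, Invent. Math. 200 (2015).
\bibitem{HJZ} L.-B. He, N. Jiang and Y.-L. Zhou, \emph{Quantitative global well-posedness of Boltzmann-Bose-Einstein equation and incompressible Navier-Stokes-Fourier limit}, arXiv preprint, August 2023.
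\bibitem{IS} R. Illner and M. Shinbrot, \emph{The Boltzmann equation: global existence for a rare gas in an infinite vacuum}, Comm. Math. Phys. 95 (1984).
\bibitem{JWZ} N. Jiang, C. Wang and K. Zhou, \emph{The incompressible Navier-Stokes-Fourier limits from Boltzmann-Fermi-Dirac equation for low regularity data}, arXiv:2509.21030.
\bibitem{JXZ} N. Jiang, L. Xiong and K. Zhou, \emph{The incompressible Navier-Stokes-Fourier limit from Boltzmann-Fermi-Dirac equation}, arXiv:2102.02656.
\bibitem{Laf} V. Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. 143 (2008).
\bibitem{LiLu} W. Li and X. Lu, \emph{Global existence of solutions of the Boltzmann equation for Bose-Einstein particles with anisotropic initial data}, J. Funct. Anal. 276 (2019).
\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Une approche locale de la limite incompressible}, C. R. Acad. Sci. Paris S\'er. I 329 (1999).
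\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, \emph{Energy method for Boltzmann equation}, Phys. D 188 (2004).
\bibitem{Lu} X. Lu, \emph{The Boltzmann equation for Bose-Einstein particles: condensation in finite time}, J. Stat. Phys. 150 (2013).
\bibitem{MS} G. M\'etivier and S. Schochet, \emph{The incompressible limit of the non-isentropic Euler equations}, Arch. Ration. Mech. Anal. 158 (2001).
\bibitem{Mou} C. Mouhot, \emph{Explicit coercivity estimates for the linearized Boltzmann and Landau operators}, Comm. Partial Differential Equations 31 (2006).
\bibitem{Nie} A. Niesdroy, \emph{Global well-posedness of the Boltzmann equation via bilinear estimates}, arXiv:2607.10143.
\bibitem{Nor} L. W. Nordheim, \emph{On the kinetic method in the new statistics and its application in the electron theory of conductivity}, Proc. Roy. Soc. London A 119 (1928).
\bibitem{OW} Z. Ouyang and L. Wu, \emph{On the quantum Boltzmann equation near Maxwellian and vacuum}, arXiv:2102.00657.
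\bibitem{UU} E. A. Uehling and G. E. Uhlenbeck, \emph{Transport phenomena in Einstein-Bose and Fermi-Dirac gases. I}, Phys. Rev. 43 (1933).
\end{thebibliography}

\end{document}
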